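# Rectangular spherical integrals at finite size: a static variational formula with error $O(n\log n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guionnet and Huang found the limit of $n^{-2}\log I_{n,m}$ for the rectangular spherical integral, under entropy assumptions and with no rate. We prove a non-asymptotic version. For all $n\times m$ matrices $A,B$ and all $\beta\ge 1/n$, $\log I_{n,m}$ differs from its large-$n$ functional by at most $C(1+\beta)\,n\log(1+m+\|A\|\|B\|)$. The functional is given by a new static formula over couplings, which is finite for all spectra. In general the error bound is optimal up to a factor $\log n$. We deduce a limit theorem with an exact condition on the tails, and the same error bound for the Harish-Chandra–Itzykson–Zuber (HCIZ) integral.

## 1. Introduction

Let $A,B$ be real ($\beta=1$) or complex ($\beta=2$) $n\times m$ matrices, $m\ge n$, with singular values $a_1\ge\dots\ge a_n\ge0$ and $b_1\ge\dots\ge b_n\ge 0$. The rectangular spherical integral is
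$$I^\beta_{n,m}(a,b)=\iint e^{\beta n\,\mathrm{Re}\,\mathrm{Tr}(A^*UBV^*)}\,dU\,dV,$$
where $U,V$ are Haar orthogonal or Haar unitary.

Put $k=\beta/2$. Let $C_\lambda$ be the Jack polynomials in $n$ variables with parameter $1/k$, normalised by $\sum_{|\lambda|=d}C_\lambda(u)=(u_1+\dots+u_n)^d$. They are homogeneous and have nonnegative coefficients [KS]. Set
$$T_\lambda(u,v)=\frac{C_\lambda(u)C_\lambda(v)}{|\lambda|!\,C_\lambda(1,\dots,1)},\qquad [z]_\lambda=\prod_{i=1}^n\prod_{j=1}^{\lambda_i}\big(z-k(i-1)+j-1\big).$$
Then, with squares taken coordinatewise ([R2, §4], [HM, §2]),
$$I^\beta_{n,m}(a,b)=\sum_\lambda \frac{T_\lambda(kn\,a^2,\;kn\,b^2)}{[km]_\lambda}.\tag{1.1}$$
As usual, (1.1) defines $I^\beta_{n,m}$ for all $\beta>0$ and all real $m\ge n$.

### Previous results

Guionnet and Huang [GH1, Theorem 1.1] proved that $\frac{2}{\beta n^2}\log I^\beta_{n,m}$ converges to the value of a hydrodynamic variational problem. They assume $\beta\in\{1,2\}$, $m/n\to1+\alpha<\infty$, bounded second moments, finite free entropies and, if $\alpha>0$, finite logarithmic moments. Huang and McSwiggen [HM] extended this to generalized Bessel functions in the non-colliding range $\beta\ge1$, again under regularity assumptions. To my knowledge these are the best general results. Neither gives a rate.

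The HCIZ limit is due to Matytsin [Ma] and Guionnet–Zeitouni [GZ], with weaker hypotheses in [BGH]. Leading-order asymptotics of Jack polynomials are in [GH2]. Maillard and Mourrat [MM] give a convergent numerical scheme for the HCIZ limit, and note that no formula is known when a free entropy is infinite. Finer expansions exist in the perturbative setting at $\beta=2$ [GN, No]. The fixed-rank bounds on Dunkl kernels in [La] do not track the dependence on the rank.

### New results

A *profile* is an odd nondecreasing function on $(-1,1)$, that is, the quantile function of a symmetric probability measure. We identify a vector $a$ with the profile of $\frac1{2n}\sum_i(\delta_{a_i}+\delta_{-a_i})$. The symbol $\mathbb E$ denotes the average over independent uniform variables $s,s',u,u'$.

Let $\mathcal K$ be the set of kernels $\phi\ge0$ on $(-1,1)^2$ such that $\phi(-s,-u)=\phi(s,u)$ and $\phi^2$ averages to $1$ along almost every horizontal and vertical line. Thus $\phi^2$ is the density of a coupling. The Schatten 4-norm of $\phi$ satisfies
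$$\|\phi\|_{S_4}^4=\mathbb E[\phi(s,u)\phi(s',u)\phi(s',u')\phi(s,u')]\le\|\phi\|_2^4=1.$$
For $\alpha\ge0$ and profiles with $\theta(a,b):=\mathbb E[a(s)b(s)]<\infty$, define
$$P_\alpha(\phi)=1-\|\phi\|_{S_4}^4+\alpha\big(1-\mathbb E[\phi(s,u)\phi(s,-u)]\big)\ \ge 0,$$
$$\Lambda^\alpha(a,b)=\sup_{\phi\in\mathcal K}\Big\{2\,\mathbb E[a(s)b(u)\phi(s,u)^2]-P_\alpha(\phi)\Big\},\qquad \mathcal I^\alpha(a,b)=\int_0^1\Lambda^\alpha(ta,b)\,\frac{dt}t .$$
The choice $\phi=1$ and the rearrangement inequality give $0\le\Lambda^\alpha\le2\theta$. Hence $0\le\mathcal I^\alpha\le 2\theta$.

Throughout, $C$ and the constants in $O(\cdot)$ are absolute.

**Theorem 1.** For all $n\ge1$, $m\ge n$, $\beta\ge1/n$ and all $a,b$, with $\alpha=m/n-1$,
$$\Big|\log I^\beta_{n,m}(a,b)-\frac{\beta n^2}{2}\,\mathcal I^\alpha(a,b)\Big|\le C(1+\beta)\,n\log(1+m+a_1b_1).\tag{1.2}$$

The spectra are arbitrary. The ratio $m/n$ may diverge, and $\beta$ may tend to $0$ or to $\infty$.

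**Theorem 2.** Let $n\beta_n/\log n\to\infty$ and $m_n/n\to1+\alpha<\infty$. Suppose the symmetrized empirical measures of $a^n,b^n$ converge weakly to probability measures with profiles $a,b$, and that $\theta_n=\frac1n\sum_i a^n_ib^n_i$ is bounded. Then
$$\frac2{\beta_nn^2}\log I^{\beta_n}_{n,m_n}(a^n,b^n)=\mathcal I^\alpha(a,b)+2\big(\theta_n-\theta(a,b)\big)+o(1).$$
In particular, the left side tends to $\mathcal I^\alpha(a,b)$ if and only if $\theta_n\to\theta(a,b)$.

The condition $\theta_n\to\theta(a,b)$ holds under convergence in the 2-Wasserstein distance. By uniqueness of limits, $\mathcal I^\alpha$ therefore extends the functional of [GH1]. Bounded second moments alone do not imply the condition. For bounded sequences, replacing $a_1^n$ and $b_1^n$ by $\sqrt n$ adds $2$ to the limit. So [GH1, Theorem 1.1] should be read with a uniform integrability hypothesis, such as Assumption 1 of that paper.

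Next let $\mathrm{HC}^\beta_n(a,b)=\sum_\lambda T_\lambda(kn\,a,b)$. For $\beta=1,2$ this is the HCIZ integral $\int e^{\frac{\beta n}2\mathrm{Tr}(AUBU^*)}dU$ of self-adjoint matrices with eigenvalues $a,b$. After a shift we may take $a,b\ge0$. View $a,b$ as quantile functions on $(0,1)$ and put
$$\Lambda^{\rm HC}(a,b)=\sup_\psi\Big\{2\,\mathbb E[a(s)b(u)\psi(s,u)^2]-1+\|\psi\|_{S_4}^4\Big\}.$$
The supremum is over kernels $\psi\ge0$ on $(0,1)^2$ with $\psi^2$ doubly stochastic.

**Corollary 3.** For $\beta\ge1/n$ and all nonincreasing vectors $a,b\ge0$,
$$\Big|\log \mathrm{HC}^\beta_n(a,b)-\frac{\beta n^2}4\int_0^1\Lambda^{\rm HC}(ta,b)\frac{dt}t\Big|\le C(1+\beta)\,n\log(1+n+a_1b_1).$$

**Proposition 4.** Let $\beta=1$ and let $m=n$ be odd and large. For every $L\ge20$ there are $a,b$ with $a_1b_1\le L$ for which the left side of (1.2) is at least $\frac n8\log(L/18)-C$.

So for $L\ge n$ the order of (1.2) is attained. For bounded matrices the error can be of order $n$. I do not know whether the factor $\log n$ can be removed in that case.

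### Method

The proof does not use the large deviation principles of [GZ, GH1]. Section 2 determines the Bessel function, up to a factor $2^nn!$, from the top eigenvalue of an explicit matrix. Section 3 shows that this approximation barely changes when every singular value is repeated twice. Section 4 computes its limit under infinite repetition.

The first-order system for the Dunkl kernel and its $\ell^2$ estimate go back to Opdam [Op] and de Jeu [dJ]. The commuting matrices in Lemma 7 are Gaudin Hamiltonians, whose relation to the classical Calogero–Moser system is well known [MTV]. The form of the upper bound in Theorem 5 was suggested by a bound for Dirichlet averages in [Pe].

## 2. A Perron eigenvalue controls the Bessel function

### 2.1 Notation and quoted facts

Take the positive roots $\rho=e_i\pm e_j$ ($i<j$) with multiplicity $k_\rho=k>0$, and $\rho=e_i$ with multiplicity $k_\rho=\kappa>0$. Write $\rho(x)=\langle\rho,x\rangle$ and $\rho^\vee=2\rho/|\rho|^2$. The reflections $s_\rho$ generate the group $W$ of signed permutations, of order $2^nn!$. On the chamber $\mathcal C=\{x_1>\dots>x_n>0\}$ put
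$$h(x)=\sum_\rho k_\rho\log\rho(x),\qquad \gamma=\sum_\rho k_\rho,\qquad \mathcal L=\Delta+2\nabla h\cdot\nabla,$$
$$V(x)=|\nabla h(x)|^2=\sum_\rho \frac{k_\rho^2|\rho|^2}{\rho(x)^2}.\tag{2.1}$$
The cross terms in (2.1) cancel, because their sum times $\prod_\rho\rho(x)$ is an alternating polynomial of degree less than the number of positive roots.

We use four standard facts about the Dunkl kernel $E$ and the Bessel function $J(x,y)=|W|^{-1}\sum_wE(x,wy)$.

**(F1)** [R1] The kernel $E$ is entire and is positive on real arguments. It satisfies $E(0,y)=1$, $E(x,y)=E(y,x)=E(wx,wy)$, $E(tx,y)=E(x,ty)$, and
$$\partial_\xi E(x,y)+\sum_\rho k_\rho\frac{\rho(\xi)}{\rho(x)}\big(E(x,y)-E(s_\rho x,y)\big)=\langle\xi,y\rangle E(x,y),$$
where $\partial_\xi$ acts on $x$. Also $|\partial_y^\nu E(x,y)|\le|x|^{|\nu|}\max_we^{\langle x,wy\rangle}$.

**(F2)** [R1] Let $Z=\int_{\mathcal C}e^{2h(z)-|z|^2/2}dz$. The heat kernel
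$$p_t(x,z)=Z^{-1}t^{-\gamma-n/2}e^{-(|x|^2+|z|^2)/2t}J(x,z/t)$$
satisfies $\partial_tp_t=\frac12\mathcal L_zp_t$ and $\int_{\mathcal C}p_t(x,z)e^{2h(z)}dz=1$.

**(F3)** (Selberg's integral; see [Mac].) With $u_j=\kappa+(j-1)k$,
$$Z=2^{\gamma-n/2}\prod_{j=1}^n\frac{\Gamma(jk)\,\Gamma(u_j+\frac12)}{\Gamma(k)}.$$

**(F4)** [R2, §4] $J(x,y)=\sum_\lambda T_\lambda(x^2/2,y^2/2)\big/[\kappa+(n-1)k+\frac12]_\lambda$.

Put $\ell(u)=u\log u-u$. Apply (F3) with multiplicities $(sk,s\kappa)$, substitute $z\to\sqrt s\,z$, take $s$-th roots and let $s\to\infty$. Stirling's formula gives
$$c:=\max_{z\in\mathcal C}\big(2h(z)-\tfrac12|z|^2\big)=\gamma\log2+\sum_{j=1}^n\big(\ell(jk)-\ell(k)+\ell(u_j)\big).\tag{2.2}$$
The functions $\Gamma(u+\frac12)e^{-\ell(u)}$ and $\Gamma(u+1)e^{-\ell(u)}$ increase on $[0,\infty)$, because $(\log\Gamma)'(u+\frac12)>\log u$. Hence
$$\frac{(2\pi)^{n/2}e^c}{Z}=\prod_{j=1}^n\frac{2\sqrt\pi\,e^{\ell(u_j)}}{\Gamma(u_j+\frac12)}\cdot\frac{j\,e^{\ell(jk)}\,\Gamma(k+1)}{\Gamma(jk+1)\,e^{\ell(k)}}\le\prod_{j=1}^n2j=|W|.\tag{2.3}$$
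We also use repeatedly that, for $\delta>0$ and $B\ge0$,
$$\int_0^1\min(\delta,tB)\,\frac{dt}t\le\delta\big(1+\log(1+B/\delta)\big).\tag{2.4}$$

### 2.2 The function $F$

Fix $y\in\mathbb R^n$. On $\ell^2(W)$ define the symmetric operators
$$(D_\xi u)(w)=\langle\xi,wy\rangle u(w),\qquad (s_\rho u)(w)=u(s_\rho w),\qquad Q=\sum_\rho k_\rho s_\rho .$$
The element $Q$ is central in the group algebra, and $Q\le\gamma$. Let $\omega(x,y)$ be the largest eigenvalue of $H(x,y)=D_x+Q-\gamma$, and set
$$F(x,y)=F_{k,\kappa}(x,y)=\int_0^1\omega(tx,y)\,\frac{dt}t .$$

**Theorem 5.** For all $k,\kappa>0$ and $x,y\in\mathbb R^n$,
$$|W|^{-1}e^{F(x,y)}\le J(x,y)\le e^{F(x,y)}.$$

Together with Lemma 6(b), this gives $J_{sk,s\kappa}(sx,y)^{1/s}\to e^{F_{k,\kappa}(x,y)}$ as $s\to\infty$. This freezing limit was left open in general rank in [RV].

**Lemma 6.**

(a) $F$ is smooth, and it is $W$-invariant and convex in each variable. It satisfies $F(x,y)=F(y,x)$, $F(tx,y)=F(x,ty)$ and $|\nabla_xF|\le|y|$. If $x\in\mathcal C$, then $\nabla_xF\in\overline{\mathcal C}$.

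(b) $F_{sk,s\kappa}(sx,y)=sF_{k,\kappa}(x,y)$ for $s>0$.

(c) $0\le F_{k,\kappa}(x,y)-F_{k,\kappa+1}(x,y)\le2n\big(1+\log(1+|x||y|)\big)$.

*Proof.* By the Perron–Frobenius theorem, $\omega$ is simple and has a positive unit eigenvector $\Omega$. Both are real analytic in $(x,y)$. Testing with the constant vector and using $Q\le\gamma$ gives $0\le\omega\le|x||y|$. In particular $\omega(0,y)=0$, so $F$ is smooth.

Conjugating $H$ by left translations and by $w\mapsto w^{-1}$ gives invariance and symmetry. By the Rayleigh principle, $\omega$ is a maximum of affine functions of $x$ with slopes of length at most $|y|$. This gives convexity and the gradient bound. Convexity and invariance give $\langle\nabla_xF,x-s_\rho x\rangle\ge0$, which is the last claim of (a). The scaling identities are immediate.

Raising $\kappa$ by one adds to $H$ an operator between $-2n$ and $0$. So it lowers $\omega(tx,y)$ by at most $\min(2n,t|x||y|)$, and (2.4) gives (c). ∎

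For $x\in\mathcal C$ put
$$v(x)=\nabla_xF(x,y)+\nabla h(x),\qquad B_\xi=\sum_\rho k_\rho\frac{\rho(\xi)}{\rho(x)}s_\rho .$$

**Lemma 7.** For $x\in\mathcal C$ and all $\xi$ we have $(D_\xi+B_\xi)\Omega=\langle\xi,v\rangle\Omega$. Moreover,
$$|v|^2=|y|^2+V,\qquad\text{equivalently}\qquad|\nabla_xF|^2+2\nabla h\cdot\nabla_xF=|y|^2.\tag{2.5}$$

*Proof.* We have $s_\rho D_\xi=D_{s_\rho\xi}s_\rho$, so $[D_\xi,s_\rho]=\rho(\xi)D_{\rho^\vee}s_\rho$. Hence $[D_x,B_\xi]=[D_\xi,Q]$. Since $Q$ is central, $tD_\xi+B_\xi$ commutes with $tD_x+Q$ for every $t$.

The Perron vector $\Omega_t$ of $H(tx,y)$ is therefore an eigenvector of $tD_\xi+B_\xi$. The corresponding eigenvalue has $t$-derivative $\langle\Omega_t,D_\xi\Omega_t\rangle$. At $t=0$ it equals $\partial_\xi h(x)$, because $\Omega_0$ is constant. First-order perturbation theory also gives
$$\partial_\xi F(x,y)=\int_0^1\langle\Omega_t,D_\xi\Omega_t\rangle\,dt .$$
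So the eigenvalue at $t=1$ is $\langle\xi,v\rangle$.

Since $D_\rho s_\rho+s_\rho D_\rho=0$, we have $\sum_i(D_{e_i}+B_{e_i})^2=|y|^2+\sum_iB_{e_i}^2$. Apply this to $\Omega$ and pair with the constant vector $\mathbf 1$. As $B_\xi\mathbf 1=(\partial_\xi h)\mathbf 1$ and $\langle\mathbf 1,\Omega\rangle>0$, we obtain (2.5). ∎

For $x,y\in\mathcal C$ define
$$R(x,y)=\langle x,y\rangle-h(x)-h(y)+c-F(x,y).$$

**Lemma 8.** For $x,y\in\mathcal C$,
$$R(x,y)=\min_z\ \frac12\int_0^\infty\big(|\dot z-y|^2+V(z)\big)\,dt,$$
where the minimum is over $C^1$ paths $z:[0,\infty)\to\mathcal C$ with $z(0)=x$. In particular $R\ge0$.

*Proof.* Fix $y$. We first show that $R\ge0$ and that $R(tx,y)\to0$ as $t\to\infty$, locally uniformly in $x\in\mathcal C$.

The diagonal entry of $H(tx,y)$ at the identity is $t\langle x,y\rangle-\gamma$. Therefore
$$t\,\partial_tR(tx,y)=t\langle x,y\rangle-\gamma-\omega(tx,y)\le0.\tag{2.6}$$
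Next, $\nabla_xR=y-v$. Evaluating the eigenvector equation of Lemma 7 at the identity gives
$$\nabla_x\big[R(tx,y)\big]=-\sum_\rho k_\rho\frac{\rho}{\rho(x)}\,\frac{\Omega_t(s_\rho)}{\Omega_t(\mathrm{id})}.$$
As $t\to\infty$, $H(tx,y)/t\to D_x$, and the largest entry of $D_x$ occurs only at the identity. So this gradient tends to $0$ locally uniformly. Thus
$$R(tx,y)-R(ty,y)\to0\quad\text{locally uniformly in }x\in\mathcal C.\tag{2.7}$$

To identify the limit, consider
$$M(t)=\max_{z\in\mathcal C}\Big(F(z,y)+2h(z)-\frac{|z|^2}{2t}\Big)-\gamma\log t .$$
This function is locally Lipschitz on $(0,\infty)$, and the substitution $z\to\sqrt t\,z$ shows that $M(0+)=c$. At a maximizer, $v(z)=z/t-\nabla h(z)$. Since $\langle z,\nabla h(z)\rangle=\gamma$, equation (2.5) gives $|z|^2/t^2-2\gamma/t=|y|^2$. Hence, almost everywhere,
$$M'(t)=\frac{|z|^2}{2t^2}-\frac\gamma t=\frac{|y|^2}2 .$$
So $M(t)=c+t|y|^2/2$. With $z=tx$ this reads
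$$\max_{x\in\mathcal C}\Big(-R(tx,y)+h(x)-h(y)-\frac t2|x-y|^2\Big)=0.\tag{2.8}$$
Taking $x=y$ shows that $R(ty,y)\ge0$. By (2.6) and (2.7), $R(tx,y)$ decreases to a limit $R_\infty\ge0$ that does not depend on $x$. Then (2.8) and the concavity of $h$ give $R_\infty\le V(y)/2t$ for all $t$. So $R_\infty=0$.

Along any path, (2.5) gives
$$\tfrac12\big(|\dot z-y|^2+V(z)\big)+\frac d{dt}R(z,y)=\tfrac12|\dot z-v(z)|^2.$$
If the action is finite, then $z(t)/t\to y$ by Cauchy–Schwarz, so $R(z(t),y)\to0$. The action is therefore at least $R(x,y)$.

For the solution of $\dot z=v(z)$, the action up to any time is at most $R(x,y)$, because $R\ge0$. Since $|\frac d{dt}h(z)|\le\sqrt V\,|\dot z|$, both $|z|$ and $|h(z)|$ stay bounded on bounded time intervals. So this solution stays in $\mathcal C$ for all time and attains the minimum. ∎

**Lemma 9.** Let $Y\in\mathbb R^n$. Let $f>0$ be smooth on $\mathbb R^n$, with $\nabla\log f$ bounded and $\mathcal Lf\ge|Y|^2f$ on $\mathcal C$. Then for $x\in\overline{\mathcal C}$ and $t>0$,
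$$f(x)\le \frac{t^{-\gamma-n/2}}Z\int_{\mathcal C}e^{-|z-tY|^2/2t}\,J(x,z/t)\,f(z)\,e^{2h(z)-\langle z,Y\rangle}\,dz .$$

*Proof.* Let $g(t)=\int_{\mathcal C}p_t(x,z)f(z)e^{2h(z)}dz$. We have $\mathcal L=e^{-2h}\,\mathrm{div}(e^{2h}\nabla)$. The weight $e^{2h}$ vanishes on $\partial\mathcal C$, and its gradient is integrable on bounded subsets of $\mathcal C$. So for a smooth, radial, compactly supported $\chi\ge0$,
$$\int_{\mathcal C} f\,\mathcal L(\chi p_t)\,e^{2h}=\int_{\mathcal C}\chi p_t\,(\mathcal Lf)\,e^{2h}\ge|Y|^2\int_{\mathcal C}\chi p_tf\,e^{2h}.$$
Let $\chi\uparrow1$ by dilation. By (F1), $p_t$ and its derivatives have Gaussian decay, so (F2) gives $2g'\ge|Y|^2g$.

The measure $p_te^{2h}dz$ has mass one, and $p_t\le Z^{-1}t^{-\gamma-n/2}e^{-|x-z|^2/2t}$ on $\mathcal C$. Hence $g(0+)=f(x)$, and so $f(x)\le e^{-t|Y|^2/2}g(t)$. Dropping the factor $e^{-|x|^2/2t}$ gives the claim. ∎

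*Proof of Theorem 5.* Put $u_t(w)=E(tx,wy)$. By (F1) with $\xi=x$, we have $t\dot u_t=H(tx,y)u_t$. Therefore $\frac d{dt}\log\|u_t\|\le\omega(tx,y)/t$. Since $u_0=\mathbf 1$, Cauchy–Schwarz gives
$$J(x,y)\le\|u_1\|/\|\mathbf 1\|\le e^{F(x,y)}.$$

For the lower bound we may assume $x,y\in\mathcal C$, by invariance and continuity. By convexity and (2.5), Lemma 9 applies to $f=e^{F(\cdot,y)}$ with $Y=y$. Since $R\ge0$,
$$f(z)e^{2h(z)-\langle z,y\rangle}\le e^{c+h(z)-h(y)}.$$
Substitute $z=ty+\sqrt t\,\zeta$. The powers of $t$ cancel. Letting $t\to\infty$, dominated convergence gives
$$e^{F(x,y)}\le(2\pi)^{n/2}e^cZ^{-1}J(x,y).$$
Now apply (2.3). ∎

## 3. Doubling the rank

Fix $K\ge1$. Hats refer to the system of rank $2n$ with multiplicities $(k,\kappa)=(1,K)$. A subscript $\epsilon\in\{0,1\}$ refers to the system of rank $n$ with multiplicities $(4,2K+\epsilon)$. Define
$$\Pi:\mathbb R^{2n}\to\mathbb R^n,\qquad(\Pi X)_i=\frac{X_{2i-1}+X_{2i}}{\sqrt2}.$$
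Then $\Pi\Pi^*=\mathrm{Id}$ and $\Pi\hat{\mathcal C}\subset\mathcal C$.

**Proposition 10.** For $x,y\in\overline{\mathcal C}$,
$$\big|\hat F(\Pi^*x,\Pi^*y)-F_0(x,y)\big|\le C\mathcal E,\qquad \mathcal E:=n\log(n+K+|x||y|).$$

*Proof.* We have $\gamma_0=\hat\gamma-2n$ and $\gamma_1=\hat\gamma-n$. By (2.2) and the identity $\ell(2u)=2\ell(u)+2u\log2$,
$$c_\epsilon=2\gamma_\epsilon\log2+2\sum_{j=1}^n\Big(\ell(2j)-\ell(2)+\ell\big(K+2j-2+\tfrac\epsilon2\big)\Big),$$
$$\hat c=\hat\gamma\log2+\sum_{p=1}^{2n}\big(\ell(p)-\ell(1)+\ell(K+p-1)\big).$$
Compare the term $j$ with the terms $p=2j-1,2j$, using $\ell'=\log$. This gives
$$c_\epsilon=\hat c+\gamma_\epsilon\log2+O(\mathcal E).\tag{3.1}$$

*Step 1: the lower bound on $\hat F$.* Write $\hat h(X)=h^\circ(X)+\sum_i\log g_i(X)$, where $g_i(X)=X_{2i-1}-X_{2i}$. Group the roots occurring in $h^\circ$ by their image under $\Pi$:

- four roots of multiplicity $1$ map to each $(e_i\pm e_j)/\sqrt2$;
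- two roots of multiplicity $K$ map to each $e_i/\sqrt2$;
- one root of multiplicity $1$ maps to each $\sqrt2\,e_i$.

In each group the mean of $\rho(X)$ is $\langle\Pi\rho,\Pi X\rangle$. Apply Jensen's inequality to $\log t$ and to $1/t$. For $X\in\hat{\mathcal C}$ and $\xi\in\overline{\mathcal C}$ this gives
$$2h^\circ(X)\le2h_1(\Pi X)-(\gamma_1-2n)\log2,\qquad\langle\nabla\hat h(X),\Pi^*\xi\rangle\ge\langle\nabla h_1(\Pi X),\xi\rangle.\tag{3.2}$$

By continuity we may assume $y\in\mathcal C$. Put $Y=\Pi^*y$ and $f(X)=e^{F_1(\Pi X,y)}$. Lemma 6(a), the second inequality in (3.2), and (2.5) give $\hat{\mathcal L}f\ge|Y|^2f$. The first inequality in (3.2) and $R_1\ge0$ give
$$f(z)\,e^{2\hat h(z)-\langle z,Y\rangle}\le2^{2n-\gamma_1}\,e^{c_1+h_1(\Pi z)-h_1(y)}\prod_ig_i(z)^2 .$$

Insert this in Lemma 9 for the system of rank $2n$, and substitute $z=tY+\sqrt t\,\zeta$. Then $g_i(z)=\sqrt t\,g_i(\zeta)$, and the powers of $t$ cancel because $\hat\gamma=\gamma_1+n$. Also
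$$\int_{\mathbb R^{2n}} e^{-|\zeta|^2/2}\prod_ig_i(\zeta)_+^2\,d\zeta=(2\pi)^n.$$
Let $t\to\infty$, and then use (2.3) and Theorem 5:
$$e^{F_1(x,y)}\le2^{2n-\gamma_1}e^{c_1}\frac{(2\pi)^n}{\hat Z}\,\hat J(\Pi^*x,\Pi^*y)\le2^{2n-\gamma_1}e^{c_1-\hat c}\,|\hat W|\,e^{\hat F(\Pi^*x,\Pi^*y)}.$$
By (3.1) and Lemma 6(c), $F_0(x,y)\le\hat F(\Pi^*x,\Pi^*y)+C\mathcal E$.

*Step 2: $V_0(\Pi X)\le\hat V(X)$ for $X\in\hat{\mathcal C}$.* For a point $X$ of a chamber of any rank $N$, let $X^s=(X_1,\dots,X_N,-X_N,\dots,-X_1)$. Put
$$S_l(X)=\sum_p(X^s_p-X^s_{p+l})^{-2},\qquad S=\sum_{l\ge1}S_l .$$
Formula (2.1) reads $V=k^2S+(\kappa^2-k^2/4)\sum_pX_p^{-2}$. Let $\bar X=\Pi X/\sqrt2$ be the vector of pair averages. Then
$$\hat V(X)=S(X)+(K^2-\tfrac14)\sum_pX_p^{-2},\qquad V_0(\Pi X)=8S(\bar X)+2(K^2-1)\sum_i\bar X_i^{-2}.$$
Convexity of $t^{-2}$ gives $2\sum_i\bar X_i^{-2}\le\sum_pX_p^{-2}$ and $S_l(\bar X)\le\frac12S_{2l}(X)$. The inequality $(t+t')^{-2}\le\frac18(t^{-2}+t'^{-2})$ gives $S_{2l}(X)\le\frac14S_l(X)$. Hence $8S(\bar X)\le S(X)$, and the claim follows.

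*Step 3: the upper bound on $\hat F$.* Let $X,Y\in\hat{\mathcal C}$. Apply $\Pi$ to the optimal path for $\hat R(X,Y)$ in Lemma 8. Since $\Pi$ is a contraction, Step 2 gives $R_0(\Pi X,\Pi Y)\le\hat R(X,Y)$. By (3.1) this implies
$$\hat F(X,Y)\le F_0(\Pi X,\Pi Y)+\langle X,Y\rangle-\langle\Pi X,\Pi Y\rangle+d(X)+d(Y)+C\mathcal E,\tag{3.3}$$
where $d(X)=h_0(\bar X)-\hat h(X)$.

The proposition is trivial if $x=0$ or $y=0$. Otherwise rescale so that $|x|=|y|$. Take
$$X=\Pi^*x+\eta U,\qquad Y=\Pi^*y+\eta U,\qquad U_p=K+2n+1-p,\qquad\eta=(n+K+|x|)^{-3}.$$
Then $\eta|U|(1+|x|)\le C$. By Lemma 6(a), $\hat F(X,Y)$ and $F_0(\Pi X,\Pi Y)$ are within $C$ of $\hat F(\Pi^*x,\Pi^*y)$ and $F_0(x,y)$ respectively. Also $\langle X,Y\rangle-\langle\Pi X,\Pi Y\rangle=n\eta^2/2\le1$.

The two coordinates in the $i$-th pair are $\bar X_i\pm\eta/2$. Moreover $\bar X_i\ge K\eta$, and $\bar X_i\pm\bar X_j\ge2\eta(j-i)$ for $i<j$. Therefore
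$$d(X)=-\sum_{i<j,\ \pm}\log\Big(1-\frac{\eta^2}{(\bar X_i\pm\bar X_j)^2}\Big)-K\sum_i\log\Big(1-\frac{\eta^2}{4\bar X_i^2}\Big)-\sum_i\log(2\eta\bar X_i)$$
is at most $Cn+2n\log(1/\eta)\le C\mathcal E$. The same holds for $d(Y)$, and (3.3) completes the proof. ∎

For $\alpha>0$ define, in rank $n$,
$$f_n^\alpha(a,b)=n^{-2}F_{1,\alpha n}(2na,b).$$
Let $a^{(r)}\in\mathbb R^{rn}$ be $a$ with each entry repeated $r$ times, and let $L=a_1b_1$. Note that $a^{(2)}=\sqrt2\,\Pi^*a$. If $\alpha n\ge1$, Proposition 10 with $K=2\alpha n$, $x=8na$, $y=b$, together with Lemma 6(b), gives
$$\big|f^\alpha_{2n}(a^{(2)},b^{(2)})-f^\alpha_n(a,b)\big|\le\frac Cn\log\big(2n(1+\alpha+L)\big).\tag{3.4}$$

## 4. Infinitely repeated spectra

**Proposition 11.** For fixed $n,a,b$ and $\alpha>0$, we have $f^\alpha_{rn}(a^{(r)},b^{(r)})\to\mathcal I^\alpha(a,b)$ as $r\to\infty$.

*Proof.* Put $N=rn$. Let $H=H(2Na^{(r)},b^{(r)})$ in rank $N$ with multiplicities $(1,\alpha N)$, and let $\omega$ be its top eigenvalue. We show that $N^{-2}\omega\to\Lambda^\alpha(a,b)$. With $ta$ in place of $a$, the quantity $N^{-2}\omega$ lies in $[0,2tL]$, so the proposition then follows by dominated convergence.

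*Step 1: a finite-dimensional formula for $\Lambda^\alpha$.* Let $i,j$ range over $\{\pm1,\dots,\pm n\}$, with $a_{-i}=-a_i$ and $b_{-j}=-b_j$. Let $\mathcal P$ be the polytope of nonnegative matrices $\pi$ with $\pi_{-i,-j}=\pi_{ij}$ and all row and column sums equal to $1/2n$. Put
$$\Psi(\pi)=2\sum_{i,j}a_ib_j\pi_{ij}+\sum_{i,j,i',j'}\sqrt{\pi_{ij}\pi_{i'j'}\pi_{ij'}\pi_{i'j}}+\alpha\sum_{i,j}\sqrt{\pi_{ij}\pi_{i,-j}}-1-\alpha .$$
Then, for every $\alpha\ge0$,
$$\Lambda^\alpha(a,b)=\max_{\mathcal P}\Psi.\tag{4.1}$$
Indeed, cut $\phi\in\mathcal K$ into $(2n)^2$ equal blocks, and let $\pi_{ij}$ be the squared Hilbert–Schmidt norm of block $(i,j)$. The trace of a product of two or four operators is at most the product of their Hilbert–Schmidt norms. So the value of $\phi$ is at most $\Psi(\pi)$. Equality holds when $\phi$ is constant on blocks.

*Step 2: reduction of $H$ to tables.* View $W$ as the group of odd permutations of $\{\pm1,\dots,\pm N\}$. Split this set into $2n$ blocks of size $r$, corresponding to the repeated entries. Given $w$, the *colour* of $p$ is the block containing $w^{-1}p$. The *table* of $w$ is the matrix $M$ in which $M_{ij}$ counts the indices of colour $j$ in block $i$.

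The tables are exactly the integer points of $2N\mathcal P$. They index the double cosets of the subgroup of permutations that preserve every block. The operator $H$ commutes with left and right translations by this subgroup. Its Perron vector is therefore a function of the table.

Each reflection in a root $e_p\pm e_q$ has the form $(p\ q)(-p\ {-q})$ for exactly four ordered pairs $(p,q)$ of signed indices with $p\ne\pm q$. Each sign change has the form $(p\ {-p})$ for exactly two signed indices. So $Q$ is a sum of *moves*: pairs with weight $\frac14$, and single indices with weight $\alpha N/2$.

The *type* $\tau$ of a move records blocks and colours. It is $(i,j,i',j')$ for a pair and $(i,j)$ for a single index. The number of moves of type $\tau$ depends only on $M$, and equals
$$m_\tau(M)=M_{ij}M_{i'j'}+O(r)\qquad\text{or}\qquad m_\tau(M)=M_{ij},$$
respectively. Such a move changes the table by a bounded vector $\Delta_\tau$. Afterwards the same move has type $\bar\tau=(i,j',i',j)$ or $(i,-j)$.

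Let $\nu(M)$ be the number of $w$ with table $M$. Since moves are involutions,
$$\nu(M)\,m_\tau(M)=\nu(M+\Delta_\tau)\,m_{\bar\tau}(M+\Delta_\tau).$$
Use the orthonormal basis of normalised indicators of tables. In this basis, type $\tau$ contributes its weight times $\sqrt{m_\tau(M)\,m_{\bar\tau}(M+\Delta_\tau)}$ to the entry $(M,M+\Delta_\tau)$ of $Q$. The rest of $H$ is diagonal and equals
$$N\sum_{i,j}a_ib_jM_{ij}-(1+\alpha)N^2+N.$$

Consequently $N^{-2}H$ acts on tables as a symmetric matrix with bounded entries, bounded range and nonnegative off-diagonal entries. Its row sums are $\Psi(M/2N)+o(1)$, uniformly in $M$.

*Step 3: the limit.* The top eigenvalue is at most the largest row sum. So $\limsup N^{-2}\omega\le\max\Psi$.

Conversely, fix $\pi\in\mathcal P$ with positive entries. The integer points in the affine hull of $2N\mathcal P$ form a translate of a fixed lattice of full rank in that hull. Test with the indicator of the lattice points within distance $\sqrt r$ of $2N\pi$. For large $r$ these are all tables, and only a fraction $o(1)$ of them lie within bounded distance of the boundary of the ball. So the Rayleigh quotient tends to $\Psi(\pi)$. Such $\pi$ are dense in $\mathcal P$, and (4.1) finishes the proof. ∎

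Sum (3.4) over the ranks $n,2n,4n,\dots$ and apply Proposition 11. For $\alpha n\ge1$ we obtain
$$\big|f_n^\alpha(a,b)-\mathcal I^\alpha(a,b)\big|\le\frac Cn\log\big(2n(1+\alpha+L)\big).\tag{4.2}$$

## 5. Proofs of Theorem 1 and Corollary 3

*Proof of Theorem 1.* Put $L=a_1b_1$, $\kappa=k(m-n+1)+\frac12$, $x=2kna$ and $y=b$. By (F4), $J_{k,\kappa}(x,y)$ is the series (1.1) with $[km+1]_\lambda$ in place of $[km]_\lambda$. For every $\delta>0$,
$$1\le\frac{[km+1]_\lambda}{[km]_\lambda}=\prod_{i=1}^n\Big(1+\frac{\lambda_i}{k(m-i+1)}\Big)\le\Big(1+\frac1{k\delta}\Big)^ne^{\delta|\lambda|}.$$
All terms of the series are nonnegative, so
$$J_{k,\kappa}(x,y)\le I^\beta_{n,m}(a,b)\le\Big(1+\frac1{k\delta}\Big)^nJ_{k,\kappa}(e^{\delta/2}x,y).$$
Take $\delta=1/(2kn(1+L))$, which is at most $1$ because $\beta n\ge1$. Then $(e^{\delta/2}-1)|x||y|\le n$. Theorem 5 and Lemma 6(a) give
$$\big|\log I^\beta_{n,m}(a,b)-F_{k,\kappa}(x,y)\big|\le Cn\log(1+n+L).$$

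By Lemma 6(b), $F_{k,\kappa}(x,y)=kn^2f_n^{\alpha+\sigma}(a,b)$, where $\sigma=(1+1/\beta)/n\in[1/n,2]$. By (4.2),
$$\big|F_{k,\kappa}(x,y)-kn^2\mathcal I^{\alpha+\sigma}(a,b)\big|\le Ckn\log(1+m+L).$$

Finally, $0\le\Lambda^\alpha(ta,b)-\Lambda^{\alpha+\sigma}(ta,b)\le\min(\sigma,2tL)$. So (2.4) gives
$$0\le kn^2\big(\mathcal I^\alpha(a,b)-\mathcal I^{\alpha+\sigma}(a,b)\big)\le\frac{1+\beta}2\,n\big(1+\log(1+2nL)\big).$$
Adding the three errors proves (1.2). ∎

*Proof of Corollary 3.* Put $L=a_1b_1$, $\alpha=n^3(1+L)^3$, $m=n(1+\alpha)$, $\tilde a=\sqrt{\alpha a}$ and $\tilde b=\sqrt b$. We apply Theorem 1 to $(\tilde a,\tilde b)$. Its error term is at most $C(1+\beta)n\log(1+n+L)$. It remains to compare the two integrals and the two functionals.

By (1.1),
$$I^\beta_{n,m}(\tilde a,\tilde b)=\sum_\lambda\frac{(kn\alpha)^{|\lambda|}}{[km]_\lambda}\,T_\lambda(kna,b).$$
Each factor of $[km]_\lambda$ lies in $[kn\alpha,\ kn\alpha+kn+|\lambda|]$. So the coefficient of $T_\lambda$ is at most $1$, and it is at least $e^{-Ck}$ when $|\lambda|\le d_0:=12kn^2(1+L)$.

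Also $\sum_{|\lambda|=d}T_\lambda(kna,b)\le(kn^2L)^d/d!$. Hence the terms with $|\lambda|>d_0$ contribute at most $\frac12$ to $\mathrm{HC}_n^\beta(a,b)$, which is at least $1$. It follows that
$$\big|\log I^\beta_{n,m}(\tilde a,\tilde b)-\log\mathrm{HC}^\beta_n(a,b)\big|\le C(1+\beta).$$

The kernels in $\mathcal K$ are exactly those given by $\phi(s,\pm u)=\psi(s,u)\sqrt{1\pm q(s,u)}$ for $s,u>0$, with $\psi^2$ doubly stochastic and $|q|\le1$. The quantity maximized in $\Lambda^\alpha(t\tilde a,\tilde b)$ is
$$\mathbb E\Big[\psi^2\Big(2t\sqrt{\alpha\,a(s)b(u)}\;q-\alpha\big(1-\sqrt{1-q^2}\big)\Big)\Big]-1+\|\phi\|_{S_4}^4 .$$
Extend $\psi$ evenly in both variables. Then
$$\big|\|\phi\|_{S_4}^4-\|\psi\|_{S_4}^4\big|\le4\|\phi-\psi\|_2\le4\|q\psi\|_2.$$
Since $1-\sqrt{1-q^2}\ge q^2/2$, every kernel with nonnegative value has $\|q\psi\|_2\le4\sqrt{L/\alpha}$. The maximum over $q$ of the inner bracket is attained at some $|q|\le2\sqrt{L/\alpha}$, and it equals
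$$\sqrt{\alpha^2+4t^2\alpha ab}-\alpha\ \in\ \big[\,2t^2ab-2L^2/\alpha,\ 2t^2ab\,\big].$$
Therefore $\Lambda^\alpha(t\tilde a,\tilde b)$ and $\Lambda^{\rm HC}(t^2a,b)$ differ by at most $C/n$, and both lie in $[0,2t^2L]$. By (2.4),
$$\Big|\mathcal I^\alpha(\tilde a,\tilde b)-\frac12\int_0^1\Lambda^{\rm HC}(ta,b)\frac{dt}t\Big|\le\frac Cn\log(1+n+L).\qquad∎$$

## 6. Proof of Theorem 2

Since $a_1^nb_1^n\le n\theta_n$, Theorem 1 shows that the left side equals $\mathcal I^{\alpha_n}(a^n,b^n)+o(1)$, where $\alpha_n=m_n/n-1$. By Fatou's lemma, $\theta(a,b)<\infty$. Put
$$d_\phi(a,b)=\theta(a,b)-\mathbb E[a(s)b(u)\phi(s,u)^2],\qquad\Xi^\alpha=2\theta-\Lambda^\alpha=\inf_{\phi\in\mathcal K}\big(2d_\phi+P_\alpha(\phi)\big).$$
Then $\mathcal I^\alpha(a,b)=2\theta(a,b)-\int_0^1\Xi^\alpha(ta,b)\,dt/t$. Moreover $0\le\Xi^\alpha\le2\theta$ and $|\Xi^\alpha-\Xi^{\alpha'}|\le|\alpha-\alpha'|$. By dominated convergence it suffices to prove that $\Xi^\alpha(a^n,b^n)\to\Xi^\alpha(a,b)$, and to apply this with $ta^n$ in place of $a^n$.

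Let $S=[-1+\varepsilon,1-\varepsilon]$. Let $a_\varepsilon(s)$ be the value of $a$ at the point of $S$ nearest to $s$. We claim that for all profiles with finite $\theta$,
$$0\le\Xi^\alpha(a,b)-\Xi^\alpha(a_\varepsilon,b_\varepsilon)\le C(1+\alpha)\sqrt\varepsilon+C\varepsilon\,a(1-\varepsilon)b(1-\varepsilon).\tag{6.1}$$

The form $d_\phi$ is bilinear and is nonnegative on pairs of profiles. The functions $a-a_\varepsilon$ and $b-b_\varepsilon$ are profiles. This gives the left inequality.

For the right inequality, given $\phi\in\mathcal K$ we construct $\tilde\phi\in\mathcal K$ as follows.

- On $S\times S$, keep the measure with density $\phi^2$, and add the normalised product of its two marginal deficits (nothing, if they vanish).
- Partition $S^c$ symmetrically, up to a countable set, into countably many intervals on which $a$ and $b$ oscillate by at most $\sqrt\varepsilon$. Couple each interval independently with itself.

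Both $\phi^2$ and $\tilde\phi^2$ dominate $\phi^2\mathbf 1_{S\times S}$, which has mass at least $1-2\varepsilon$. Hence
$$\|\phi-\tilde\phi\|_2^2\le\|\phi^2-\tilde\phi^2\|_1\le4\varepsilon,$$
and so $|P_\alpha(\tilde\phi)-P_\alpha(\phi)|\le C(1+\alpha)\sqrt\varepsilon$. The contribution of $S^c$ to $d_{\tilde\phi}(a,b)$ is a weighted sum of covariances over the intervals, so it is at most $\varepsilon$. Thus
$$d_{\tilde\phi}(a,b)\le d_{\tilde\phi}(a_\varepsilon,b_\varepsilon)+\varepsilon\le d_\phi(a_\varepsilon,b_\varepsilon)+\varepsilon+4\varepsilon\,a(1-\varepsilon)b(1-\varepsilon).$$
This proves (6.1).

Now choose $\varepsilon$ so that the limit profiles $a,b$ are continuous at $1-\varepsilon$. Then $a^n(1-\varepsilon)\to a(1-\varepsilon)$ and $a^n_\varepsilon\to a_\varepsilon$ in $L^2$, and likewise for $b$. By Cauchy–Schwarz, $\Xi^\alpha$ is continuous on pairs of $L^2$ profiles. Finally,
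$$\varepsilon\,a(1-\varepsilon)b(1-\varepsilon)\le\mathbb E[a(s)b(s)\mathbf 1_{s\notin S}]\to0\qquad(\varepsilon\to0).$$
Apply (6.1) to $(a^n,b^n)$ and to $(a,b)$. Let $n\to\infty$ and then $\varepsilon\to0$. ∎

## 7. Proof of Proposition 4

Take $a=(L,\dots,L)$ and $b=(1,\dots,1)$ with $L\ge1$. The profiles do not depend on $n$, so we may use (4.1) with $n=1$ and $\pi_{1,\pm1}=(1\pm q)/4$. This gives $\Lambda^0(ta,b)=\max_{|q|\le1}(2tLq-q^2/2)$. Hence
$$\mathcal I^0(a,b)=2L-\tfrac12\log(2L)-\tfrac34,$$
which is the Gross–Witten free energy [GW].

Let $n=2p+1$. Then $I^1_{n,n}=\frac12(Z_++Z_-)$, where $Z_\pm=\int_{SO(n)}e^{\pm nL\,\mathrm{Tr}\,O}dO$. The moments of $\mathrm{Tr}\,O$ are dimensions of spaces of invariants, so they are nonnegative. Therefore $0<Z_-\le Z_+$.

Apply Weyl's integration formula in the variables $\eta_i=L(1-\cos\vartheta_i)$, where $\vartheta_1,\dots,\vartheta_p$ are the eigenangles. It gives
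$$Z_+=A_n\,e^{n^2L}L^{-n(n-1)/4}\,G(L),\qquad G(L)=\mathbf E\prod_{i=1}^pg(\eta_i/L),\qquad g(\xi)=\frac{\mathbf 1_{\xi<2}}{\sqrt{1-\xi/2}}.$$
Here $A_n$ does not depend on $L$, and $\mathbf E$ refers to the Laguerre ensemble with density proportional to $\prod_{i<j}(\eta_i-\eta_j)^2\prod_i\eta_i^{1/2}e^{-2n\eta_i}$. Consequently
$$\mathrm{err}(L):=\log I^1_{n,n}-\tfrac12n^2\mathcal I^0=A_n'+\tfrac n4\log L+\log G(L)+O(1),$$
with $A_n'$ independent of $L$.

The largest particle of this ensemble converges in probability to the Marchenko–Pastur edge, which is $1$. So for large $n$ we have $G(L)\ge\frac12$ for all $L\ge1$.

Let $\varphi_1,\dots,\varphi_p$ be the orthonormal Laguerre functions of the ensemble. Andréief's identity and the arithmetic–geometric mean inequality give
$$G(L)=\det\Big(\int g(\eta/L)\,\varphi_i\varphi_j\,d\eta\Big)\le\Big(\int g(\eta/L)\,\frac1p\sum_i\varphi_i^2\,d\eta\Big)^p.$$
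Since $\int_1^2g(\eta/L)\,dL\le2\sqrt2<3$ for every $\eta\ge0$, some $L_n\in[1,2]$ satisfies $G(L_n)\le3^p$. Therefore
$$\mathrm{err}(L)-\mathrm{err}(L_n)\ge\tfrac n4\log(L/18)-C.$$
One of the two errors is at least half of this in absolute value. ∎
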